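\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
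\newcommand{\G}{\Gamma}

\begin{document}

\title[Fitting domains with saddle connections]{Fitting domains for three-dimensional real flows with saddle connections and resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Gonz\'alez and Sanz S\'anchez constructed fitting domains for singularities of analytic vector fields in $\R^3$ with a non-dicritical, hyperbolic and acyclic reduction. These are neighborhoods whose frontier is tangent to the flow, except for one transversal disc for each invariant manifold that leaves the divisor. Their theorem also assumes a Morse-Smale condition and a non-resonance condition. We remove both assumptions. The main tool is a non-oscillation theorem for curves carried by the flow through an arbitrary chain of saddles with real eigenvalues. We also obtain a version with finitely many transversal pieces which holds in every dimension, without hyperbolicity or acyclicity.
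\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hyperbolic singular point of a vector field has small neighborhoods whose frontier is made of pieces of trajectories, apart from transversal zones around the stable and unstable manifolds. Alonso-Gonz\'alez and Sanz S\'anchez \cite{AS} built neighborhoods of this kind, called {\em fitting domains}, for degenerate singularities of analytic vector fields in $\R^3$. Their theorem has five dynamical hypotheses. We prove that the two which concern saddle connections are unnecessary, and we describe what remains true without the other three.

Panazzolo's reduction of singularities \cite{Pan} replaces an isolated singularity by a triple $(M,D,\LL)$. Here $M$ is a real analytic manifold with boundary and corners, the {\em divisor} $D=\partial M$ is compact, and $\LL$ is an oriented analytic foliation by curves with $\Sing(\LL)\subset D$. We work with any such triple, and $\dim M=3$ unless otherwise stated. Consider the following conditions.
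\begin{enumerate}
\item {\em Non-dicriticalness.} The foliation is tangent to all components of $D$.
\item {\em Hyperbolicity.} Each point of $\Sing(\LL)$ is hyperbolic.
\item {\em Acyclicity.} Both limit sets of each leaf in $D$ are singular points, and $D$ contains no polycycle.
\end{enumerate}
When $D$ is a sphere, (3) just excludes closed leaves and polycycles, by the Poincar\'e-Bendixson Theorem. In \cite{AS}, the divisor is a sphere and two more conditions, which come from \cite{ACC1,ACC2}, are imposed.
\begin{enumerate}
\setcounter{enumi}{3}
\item {\em Morse-Smale condition.} Saddle connections inside a component of $D$ occur only along its intersection with other components.
\item {\em No saddle-resonances.} Certain relations among the eigenvalues along chains of saddle connections do not hold.
\end{enumerate}

A singular point is a {\em tangential saddle} if its stable and unstable manifolds both lie in $D$. Let $H$ be the set of the other singular points. At $p\in H$, exactly one of these two manifolds is not contained in $D$. If it has dimension two, $p$ is a {\em transversal saddle}. A {\em realization} $W(p)$ of this local manifold is a compact neighborhood of $p$ in it, inside the domain of a local generator of $\LL$, which is positively invariant in the stable case and negatively invariant in the unstable case. For a compact set $U$, the {\em tangential frontier} $Fr(U)^\smallsmile$ is the set of points near which $Fr(U)$ is a union of local leaves. Its complement in $Fr(U)$ is the {\em transversal frontier} $Fr(U)^\pitchfork$.

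\begin{theorem}\label{th:main}
Let $(M,D,\LL)$ satisfy (1), (2) and (3). Choose realizations $W(p)$ for $p\in H$, a neighborhood $V$ of $D$, and pairwise disjoint neighborhoods $V_p$ of the sets $W(p)\cap V$. Then $D$ has a compact semianalytic neighborhood $U\subset V$ with the following properties.
\begin{enumerate}[(i)]
\item $Fr(U)$ is a topological, piecewise analytic surface, and $Fr(U)^\pitchfork$ is a union of compact semianalytic discs $T_p\subset V_p$, one for each $p\in H$.
\item $Fr(U)\cap W(p)\subset T_p$, and $T_p$ lies in an analytic surface of $V_p$ transversal to $\LL$.
\end{enumerate}
\end{theorem}

This is the conclusion of \cite[Theorem 1]{AS}, obtained without (4) or (5) and for any topology of $D$. We call the discs $T_p$ the {\em doors} of $U$. Theorem~\ref{th:main2} gives the position of the leaves along their boundaries. It also shows that the leaves outside $D$ which join two transversal saddles cannot form a sequence of isolated leaves accumulating on $D$: near $D$, they are either absent or fill one or two surfaces.

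In \cite{AS}, conditions (4) and (5) force the saturation of a curve attached to $D$ to follow a path determined by the eigenvalues, and keep different saturations apart. Without them, one has to exclude that a transported curve oscillates, or meets an invariant surface infinitely often. Resonances produce logarithms, and successive saddles can turn these into iterated logarithms, so an expansion in powers does not settle the question. We show that transported curves stay in a quasianalytic class. Then $U$ is built by one induction along the levels of a Lyapunov function.

If we do not prescribe the number and the shape of the doors, a much simpler argument works in general.

\begin{theorem}\label{th:general}
Let $M$ have any dimension, assume only (1), and let $\OO\subset M$ be open.
\begin{enumerate}[(a)]
\item Suppose that some neighborhood of $D$ contains no half-leaf disjoint from $D\cup\OO$. Then $D$ has a basis of compact semianalytic neighborhoods $U$ such that $Fr(U)$ is a topological, piecewise analytic hypersurface and $Fr(U)^\pitchfork$ is a finite disjoint union of compact manifolds with corners, each in an analytic hypersurface of $\OO$ transversal to $\LL$.
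\item If a half-leaf disjoint from $D\cup\OO$ tends to $D$, there is no such basis.
\end{enumerate}
\end{theorem}

Here (1) is no restriction, since local generators can be multiplied by equations of the non-invariant components. Part (b) shows that no door in Theorem~\ref{th:main} can be omitted and that (3) cannot simply be deleted (Example~\ref{ex:cycle}). Hyperbolic closed leaves inside a component, and components transversal to $\LL$, can be admitted with one more door each (Proposition~\ref{pro:cycles}). We do not obtain the single-disc statement for non-hyperbolic points, for polycycles, or in higher dimension.

We use several known ideas. Fitting domains are related to the isolating blocks of Conley and Easton \cite{CE} and of Wilson and Yorke \cite{WY}, and our compactness arguments are standard in that theory. Their existence theorems do not apply, because $D$ need not be an isolated invariant set. The Lyapunov function follows Meyer \cite{Mey} and Conley \cite{Con}. Quasianalyticity on quadratic domains is Ilyashenko's method for planar hyperbolic polycycles \cite[\S 24]{IY}, and our class of germs is a variant of Speissegger's field \cite{Spe}. Normal forms like the one we use appear in \cite{BD,BV}, and taking the transit time as a variable is due to Shilnikov \cite{Shi}. For real asymptotic expansions of the transition at one saddle in dimension three, see \cite{BN,Dui}. What we need in addition is a quasianalytic class preserved by all these transitions.

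Section~\ref{sec:foliations} cuts a neighborhood of $D$ into slabs. Section~\ref{sec:transition} contains the analysis at a saddle, and Section~\ref{sec:collars} the topology in a level surface. Theorem~\ref{th:main} is proved in Section~\ref{sec:chains} and Theorem~\ref{th:general} in Section~\ref{sec:general}.

\section{Hyperbolic acyclic foliations}\label{sec:foliations}

Until Section~\ref{sec:general} we assume (1)-(3).

\subsection{Generalities}
We keep the notation of \cite{AS}. The {\em $U$-leaf} at $a\in U$ is the component containing $a$ of the intersection of $U$ with the leaf at $a$, and $\Sat_U(B)$ is the union of the $U$-leaves at points of $B$. The {\em type} of a point of $Fr(U)$ is a pair of letters among i, e, t. They tell whether the leaf lies in the interior, the exterior or the frontier of $U$ just before and just after the point.

Using a partition of unity, fix a complete smooth vector field $X$ which generates $\LL$ near $D$ and is analytic near each singular point. Its flow is denoted by $\vp_t$.

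Let $p$ be singular and let $z_1,\dots,z_e$ be equations of the components of $D$ at $p$. Then $Xz_i=(a_i+o(1))z_i$, where $a_i$ is a real eigenvalue. The function $z_i$ vanishes on the unstable manifold if $a_i<0$, and on the stable manifold if $a_i>0$. Both manifolds are analytic, so the $z_i$ can be completed to analytic coordinates $(x,y)$ in which they are $\{x=0\}$ and $\{y=0\}$, respectively. There are positive definite quadratic forms $q^s,q^u$ such that $q_p=q^u(y)-q^s(x)$ satisfies $Xq_p>0$ in a punctured neighborhood of $p$.

The point $p$ is a tangential saddle exactly when the $a_i$ take both signs. Otherwise $p\in H$. We call it an {\em entrance point} if the $a_i$ are negative, so that $W(p)$ is stable, and an {\em exit point} if they are positive. Put $d(p)=\dim W(p)$.

\begin{remark}\label{rk:real}
Tangential and transversal saddles have only real eigenvalues. In the first case two of the three eigenvalues are among the $a_i$. In the second case one of the two eigenvalues of $W(p)$ is.
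\end{remark}

\subsection{A Lyapunov function}

\begin{lemma}\label{lm:lyapunov}
There are a smooth function $f$ and a compact neighborhood $V_0$ of $D$ such that $Xf>0$ on $V_0\setminus\Sing(\LL)$, the values of $f$ at the singular points are distinct, and $f-f(p)$ is a positive constant multiple of $q_p$ near each singular point $p$.
\end{lemma}
\begin{proof}
By (3), we can number the singular points $p_1,\dots,p_n$ so that each non-singular leaf in $D$ goes from some $p_j$ to some $p_k$ with $j<k$. They form a Morse decomposition of $D$. For $1\le i<n$, let $A_i$ be the set of points of $D$ with $\alpha$-limit among $p_{i+1},\dots,p_n$, and $A_i^*$ the set of those with $\omega$-limit among $p_1,\dots,p_i$. By \cite[Chapter II]{Con}, these are disjoint compact sets, and $A_i$ attracts uniformly every compact subset of $D\setminus A_i^*$.

Take cut-off functions $\chi_p$ with small disjoint supports, equal to $1$ on small open balls around the singular points. The complement of these balls in $D$ is covered by the open sets $D\setminus(A_i\cup A_i^*)$. So it is a union of compact sets $C_i\subset D\setminus(A_i\cup A_i^*)$. Choose smooth functions $u_i:M\to[0,1]$, equal to $1$ near $A_i$ and to $0$ near $A_i^*\cup C_i$. For $s$ large, $u_i\circ\vp_s=1$ on $C_i\cup(D\cap\operatorname{supp}u_i)$. Put
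$$g=\sum_i\int_0^s u_i\circ\vp_t\,dt,\qquad\text{so that}\qquad Xg=\sum_i(u_i\circ\vp_s-u_i).$$
Then $Xg\ge0$ on $D$, $Xg\ge1$ on each $C_i$, and $g=(j-1)s$ near $p_j$. For small $\delta>0$, the function $f=g+\delta\sum\chi_pq_p$ satisfies $Xf>0$ on $D\setminus\Sing(\LL)$ and in a punctured neighborhood of each singular point. This gives $V_0$.
\end{proof}

\subsection{Slabs}
For a non-critical value $t$, put $\Sigma_t=f^{-1}(t)\cap int(V_0)$. This surface is transversal to $\LL$, and its boundary $D_t=\Sigma_t\cap D$ is a finite union of circles. We give $\Sigma_t$ the analytic structure defined by the local analytic first integrals of $\LL$. Holonomy maps are then analytic, also at boundary points.

Given a neighborhood $V\subset V_0$ of $D$, take $\eps>0$ small and put
$$B^s_p=\{y=0,\ f\ge f(p)-\eps\},\qquad B^u_p=\{x=0,\ f\le f(p)+\eps\}.$$
We require that these be compact subsets of $int(V)$, in the region where $f$ is quadratic and $X$ is analytic, and that the intervals $[f(p)-\eps,f(p)+\eps]$ be disjoint. Let $S_p^s$ and $S_p^u$ be their intersections with the levels $f(p)-\eps$ and $f(p)+\eps$. We write $B_p,S_p$ for the stable sets at an entrance point and for the unstable sets at an exit point. The set $S_p$ is the intersection of an ellipsoid with an orthant. Thus it is a point outside $D$ if $d(p)=1$, an analytic arc meeting $D$ exactly at its extremities if $d(p)=2$, and a closed disc which is a component of the level surface if $d(p)=3$.

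Let $t_0<\dots<t_r$ be the numbers $f(p)\pm\eps$. The $k$-th {\em slab} is $V_0\cap f^{-1}[t_{k-1},t_k]$. Its {\em core} $Z_k$ is its intersection with $D$, together with $B_p^s\cup B_p^u$ if it contains a singular point $p$. The core is compact and saturated in the slab. Put
$$\G_k^-=Z_k\cap\Sigma_{t_{k-1}},\qquad \G_k^+=Z_k\cap\Sigma_{t_k}.$$

\begin{lemma}\label{lm:slab}
Let $C$ be a neighborhood of $Z_k$ in the slab. Every point of the slab outside $Z_k$ and close enough to $Z_k$ lies on a segment of leaf in $C$ which joins $\Sigma_{t_{k-1}}$ to $\Sigma_{t_k}$.
\end{lemma}
\begin{proof}
We may take $C$ compact in $int(V_0)$. A half-leaf which stays in $C$ converges to a singular point, by Lemma~\ref{lm:lyapunov}, and so lies in $Z_k$. Suppose that the statement fails, say in positive time. Then there are points $a_n\to Z_k$ whose leaves first reach the frontier of $C$ in the slab at points $b_n\to b\notin Z_k$. If the transit times are bounded, $b\in Z_k$ because $Z_k$ is saturated. If not, the negative half-leaf at $b$ stays in $C$, and again $b\in Z_k$.
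\end{proof}

Hence holonomy defines an analytic diffeomorphism $h_k$ between deleted neighborhoods of $\G_k^-$ and $\G_k^+$, and $h_k(a)\to\G_k^+$ if and only if $a\to\G_k^-$. For a small compact neighborhood $N^-$ of $\G_k^-$, let $[N^-]$ be the union of $Z_k$ and the segments of leaf which cross the slab from $N^-\setminus\G_k^-$. By the lemma, $[N^-]$ is a compact saturated neighborhood of $Z_k$ in the slab, and it shrinks to $Z_k$ as $N^-$ shrinks to $\G_k^-$. Its upper face is
\begin{equation}\label{eq:top}
N^+=\G_k^+\cup h_k(N^-\setminus\G_k^-).
\end{equation}

\section{Transition through a saddle with real eigenvalues}\label{sec:transition}

\subsection{A quasianalytic class of germs}
For $C\ge1$, let
$$\Omega_C=\{\zeta\in\mathbb{C}:\re\zeta>C|\zeta|^{1/2}\}.$$
A {\em germ} is a function holomorphic on some $\Omega_C$ and real on the real axis. Limits and the symbols $O$, $o$ refer to the family $\Omega_C$ as $C\to\infty$. Since $|\zeta|<(\re\zeta)^2$ on $\Omega_C$, every power of $\zeta$ is $O(e^{\delta\zeta})$ for all $\delta>0$. The following property is immediate.
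\begin{quote}
$(*)$ Suppose that $\tau=a\zeta+O(\log\zeta)$ with $a>0$, or that $\re\tau\to+\infty$ with $\im\tau$ bounded. Given $C$, the unit disc centered at $\tau(\zeta)$ lies in $\Omega_C$ for all $\zeta$ in some $\Omega_{C'}$.
\end{quote}

\begin{lemma}\label{lm:flat}
A germ $g$ which is $O(e^{-m\zeta})$ for every $m$ is zero.
\end{lemma}
\begin{proof}
Let $\psi(w)=w+w^{2/3}$. For $\re w\ge1$ we have $\re\psi\ge\re w+|w|^{2/3}/2$ and $|\psi|\le2|w|$. So $\psi(w)$ lies in any given $\Omega_C$ for $|w|$ large. Thus $F=g\circ\psi$ is holomorphic on a half-plane $\re w\ge R$, where every $e^{mw}F$ is bounded. The Phragm\'en-Lindel\"of principle gives $|F(w)|\le e^{-m(\re w-R)}\sup|F|$. Let $m\to\infty$.
\end{proof}

\begin{definition}
Put $\KK_0=\R$. A germ $g$ belongs to $\KK_{j+1}$ if for every $m$ there is a finite sum such that
$$g=\sum_\alpha e^{-\alpha\zeta}a_\alpha(\log\zeta)+O(e^{-m\zeta}),\qquad \alpha\in\R,\ a_\alpha\in\KK_j.$$
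We put $\KK=\bigcup_j\KK_j$.
\end{definition}

A germ which can be approximated to every order $O(e^{-m\zeta})$ by elements of $\KK_{j+1}$ belongs to $\KK_{j+1}$. Let $\ell_0=\zeta$ and $\ell_{i+1}=\log\ell_i$. A {\em $j$-monomial} is a germ $\exp(\sum_{i<j}\alpha_i\ell_i)$ with real $\alpha_i$. Since $\re\ell_{i+1}=o(\re\ell_i)$, a monomial other than $1$ tends to $0$ or to $\infty$.

\begin{lemma}\label{lm:K}
The following properties hold for every $j$.
\begin{enumerate}[(a)]
\item $\KK_j$ is a subalgebra of $\KK_{j+1}$ containing the $j$-monomials.
\item Every non-zero $g\in\KK_j$ is $c\,\mathfrak m\,(1+o(1))$, with $c\in\R\setminus\{0\}$ and $\mathfrak m$ a $j$-monomial. In particular, $g$ has no large real zeros, and it has a finite limit or tends to $\infty$.
\item If $w\in\KK_{j+1}$ has a finite limit, then $w=w_1(\log\zeta)+O(e^{-\delta\zeta})$ for some $\delta>0$ and some $w_1\in\KK_j$ with the same limit.
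\item If $w\in\KK_j^n$ tends to $w_0\in\R^n$ and $\chi$ is real analytic at $w_0$, then $\chi(w)\in\KK_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. By (b) for $\KK_j$, if $a\in\KK_j$ is non-zero, then $|a(\log\zeta)|$ lies between two powers of $|\zeta|$. So elements of $\KK_{j+1}$ grow at most exponentially and their approximations can be multiplied. This gives (a).

Let $g\in\KK_{j+1}$ be non-zero. By Lemma~\ref{lm:flat}, it is not $O(e^{-m\zeta})$ for some $m$. Its approximation of order $m+1$ therefore has a non-zero term with $\alpha\le m$. For the least such $\alpha$,
$$g=e^{-\alpha\zeta}a_\alpha(\log\zeta)\,(1+O(e^{-\delta\zeta}))$$
with $\delta>0$. This gives (b) and (c).

For (d), write $w=w_1(\log\zeta)+v$ as in (c). Taylor's formula gives
\begin{equation}\label{eq:taylor}
\chi(w)=\sum_{|k|<m}\frac{1}{k!}\,\big(\partial^k\chi(w_1)\big)(\log\zeta)\,v^k+O(e^{-m\delta\zeta}),
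\end{equation}
and the sum is in $\KK_{j+1}$ by induction.
\end{proof}

Let $\TT_j\subset\KK_j$ be the space of germs $\sum_{i\le j-2}\alpha_i\ell_i+b$, where $b\in\KK_j$ has a finite limit, and put $\TT=\bigcup_j\TT_j$. These germs will be the transit times. By Lemma~\ref{lm:K}, $e^\tau\in\KK_j$ for $\tau\in\TT_j$. Also, $\log|g|\in\TT$ for non-zero $g\in\KK$, where $|g|$ stands here for the germ $\pm g$ which is positive on the real axis.

\begin{definition}
Fix $w_0\in\R^n$. Let $G(\tau,w)$ be holomorphic on the product of some $\Omega_C$ and a complex neighborhood of $w_0$, and real for real arguments. We write $G\in\AAA$ if, for every $m$, it differs by $O(e^{-m\tau})$ from a finite sum of terms $\tau^ke^{\beta\tau}g(w)$, with $k\in\mathbb N$, $\beta\in\R$ and $g$ real analytic at $w_0$. The estimate must be uniform on a product of the same kind, which may depend on $m$.
\end{definition}

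The class $\AAA$ is an algebra, and it is closed under partial derivatives by Cauchy's estimates. If $F$ has components in $\AAA$ and $F=F_0(w)+O(e^{-\delta\tau})$ with $F_0$ analytic, then $\chi\circ F\in\AAA$ for every $\chi$ real analytic at $F_0(w_0)$, by Taylor's formula.

\begin{lemma}\label{lm:substitution}
If $G\in\AAA$, $\tau\in\TT_j$ tends to $+\infty$ on the real axis, and $w\in\KK_j^n$ tends to $w_0$, then $G(\tau,w)\in\KK_j$.
\end{lemma}
\begin{proof}
There is no such $\tau$ for $j\le1$. Assume the result for $j$, and take $\tau\in\TT_{j+1}$ and $w\in\KK_{j+1}^n$. Let $\alpha_0\ge0$ be the coefficient of $\zeta$ in $\tau$. By $(*)$, $G(\tau,w)$ is a germ.

If $\alpha_0>0$, substitute $(\tau,w)$ in the approximations of $G$. The sums belong to $\KK_{j+1}$ and the errors are $O(e^{-m\alpha_0\zeta/2})$, so we are done.

If $\alpha_0=0$, Lemma~\ref{lm:K}(c) gives $(\tau,w)=(\tau_1,w_1)(\log\zeta)+v$, with $\tau_1\in\TT_j$, $w_1\in\KK_j^n$ and $v=O(e^{-\delta\zeta})$. The function $G$ grows at most exponentially in $\tau$. It is therefore bounded by a fixed power of $|\zeta|$ on a polydisc of fixed radius around $(\tau_1,w_1)(\log\zeta)$. So (\ref{eq:taylor}) holds for $G$, with the error multiplied by that power. Its coefficients $\partial^kG(\tau_1,w_1)$ are in $\KK_j$ by induction.
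\end{proof}

\subsection{Normal coordinates}
In the rest of this section, $Y$ is a real analytic vector field singular at $0\in\R^n$, with flow $\vp_t$. Its eigenvalues $\lambda_1,\dots,\lambda_n$ are real and non-zero, and both signs occur. Put $A=\operatorname{diag}(\lambda_i)$, $\lambda_*=\min|\lambda_i|$ and $\lambda^*=\max|\lambda_i|$. We write $z=(x,y)$, where $x$ corresponds to the negative eigenvalues.

\begin{lemma}\label{lm:normal}
For every $m\ge1$ there are real analytic coordinates, called normal of order $m$, in which
$$Y(z)=Az+P(z)+R(z),\qquad R(z)=O(\min(|x|,|y|)^m)$$
on a complex ball. Here $P$ is a polynomial with nilpotent linear part $E$, and $P(e^{tA}z)=e^{tA}P(z)$.
\end{lemma}
\begin{proof}
Let $J$ be the ideal generated by the monomials $x^ay^b$ with $|a|,|b|\ge m$. There is $m'\ge2$ such that
$$|\langle k,\lambda\rangle-\lambda_i|\ge\lambda_*|k|/2\quad\text{for all $i$, if $z^k\notin J$ and $|k|\ge m'$}.$$
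Put the linear part in Jordan form, with $E$ of small norm. The Poincar\'e-Dulac procedure gives $Y=Az+F(z)$ with $F=P+O(|z|^{m'})$ and $P$ as required. We look for a change $z\mapsto z+u(z)$, where $u$ has only monomials outside $J$ of degree at least $m'$. The new field is $Az+P$ modulo $J$ provided that
\begin{equation}\label{eq:homological}
Du\cdot Az-Au=\Pi\big(F(z+u)-P-Du\cdot P\big),
\end{equation}
where $\Pi$ deletes the monomials in $J$. The right side has order at least $m'$.

Use the norms $\|u\|=\sum|u_k|\rho^{|k|}$ and $\|u\|'=\sum|k||u_k|\rho^{|k|}$. The operator on the left has an inverse of norm at most $2/\lambda_*$ from $\|\cdot\|$ to $\|\cdot\|'$. We have $\|Du\cdot P\|\le\|u\|'\|P\|/\rho$. So on the ball $\|u\|'\le\rho$ the right side has Lipschitz constant $O(|E|+\rho)$, and its norm at $u=0$ is $O(\rho^2)$. For small $\rho$, the contraction principle solves (\ref{eq:homological}).
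\end{proof}

In normal coordinates, the stable and unstable manifolds are $W^s=\{y=0\}$ and $W^u=\{x=0\}$. The flows $\vp^s_t$ and $\vp^u_t$ on them are polynomial, of degree at most $\lambda^*/\lambda_*$. Order the variables $y_k$ by increasing eigenvalues $\mu_k$, with $E$ lower triangular. Then
\begin{equation}\label{eq:triangular}
\vp_t^u(y)_k=e^{\mu_kt}\big(y_k+\pi_k(t,y_1,\dots,y_{k-1})\big),
\end{equation}
where the $\pi_k$ are polynomials vanishing for $y=0$. The flow $\vp^s_t$ has a similar form.

Let $\Theta_m(t,z)$ be the part of degree less than $m$ in $z$ of the formal flow of $P$. It is polynomial in $t$ because $E$ is nilpotent. Put
$$\Psi_m(t,z)=e^{tA}\Theta_m(t,z)=\Theta_m(t,e^{tA}z).$$

\subsection{Transition in complex time}
For $\tau\in\Omega_C$, put $\sigma=\re\tau$. Let $\g_\tau$ be the polygonal path with vertices $0$, $\sigma/2$, $\sigma/2+i\im\tau$ and $\tau$. Its length is at most $2\sigma^2$. The estimates below are uniform for $\sigma$ large.

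\begin{lemma}\label{lm:estimate}
Take normal coordinates of order $m$ on a complex ball $B$, and $\kappa>0$ with $\kappa(m-2)\ge\lambda^*$. Let $z(t)\in B$ be a solution of $Y$ along a subpath of $\g_\tau$. Suppose that $u(t)=e^{(\tau/2-t)A}z(t)$ satisfies $|u(s_0)|\le e^{-\kappa\sigma}$ at some point $s_0$ of the subpath. Then, for all $s,t$ in the subpath,
$$z(t)=\Psi_m(t-s,z(s))+O(e^{(\lambda^*+1-\kappa m)\sigma}).$$
\end{lemma}
\begin{proof}
We have $|y|\le|u|$ if $\re t\le\sigma/2$, and $|x|\le|u|$ if $\re t\ge\sigma/2$. Hence
$$\dot u=P(u)+O(e^{\lambda^*\sigma/2}|u|^m).$$
As long as $|u|\le e^{-\kappa\sigma/2}$, this gives $\dot u=Eu+O(e^{-\kappa\sigma/2}|u|)$. The matrices $e^{\pm(t-s_0)E}$ have norm at most $\sigma^{O(1)}$. Gronwall's inequality for $e^{-(t-s_0)E}u$ yields $|u|\le\sigma^{O(1)}e^{-\kappa\sigma}$. By continuity this bound holds on the whole subpath.

The function $\hat u(t)=\Theta_m(t-s,u(s))$ obeys a bound of the same form. It solves the equation of $P$ up to an error $\sigma^{O(1)}e^{-\kappa m\sigma}$. So $v=u-\hat u$ vanishes at $s$ and satisfies
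$$\dot v=Ev+O(e^{-\kappa\sigma/2}|v|)+O(\sigma^{O(1)}e^{(\lambda^*/2-\kappa m)\sigma}).$$
The same use of Gronwall's inequality gives $|v|\le\sigma^{O(1)}e^{(\lambda^*/2-\kappa m)\sigma}$. Now multiply by $e^{(t-\tau/2)A}$.
\end{proof}

Put $\kappa=\lambda_*/3$. Fix normal coordinates of an order $m_0$ with $\kappa(m_0-2)\ge\lambda^*+1$, on a ball $B$ as small as we wish.

\begin{lemma}\label{lm:G}
For $\xi,\eta$ in small complex balls and $\tau$ in some $\Omega_C$, the solution with $z(0)=(\xi,\vp^u_{-\tau}(\eta))$ exists along $\g_\tau$ and stays in $B$. Its final value $G(\tau,\xi,\eta)=z(\tau)$ is $(0,\eta)+O(e^{-\kappa\tau})$. The components of $G$ belong to $\AAA$ at each real point $(\xi_0,\eta_0)$ of these balls.
\end{lemma}
\begin{proof}
By (\ref{eq:triangular}), $|y_k(0)|\le\sigma^{O(1)}e^{-\mu_k\sigma}$. So $|u(0)|\le e^{-\kappa\sigma}$, and Lemma~\ref{lm:estimate} applies as long as $z(t)\in B$. Consider the monomials of $\Theta_{m_0}(t,e^{tA}z(0))$. Those in $x$ alone and those in $y$ alone add up to the flows on $W^s$ and $W^u$. A mixed monomial contains a product $e^{\lambda_it}\xi_i\,e^{\mu_kt}y_k(0)$, which is at most $\sigma^{O(1)}e^{-\lambda_*\sigma}$ in modulus. Its coefficient and its other factors are at most $\sigma^{O(1)}$. Therefore
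\begin{equation}\label{eq:shape}
z(t)=\big(\vp_t^s(\xi),\vp^u_{t-\tau}(\eta)\big)+O(e^{-\kappa\sigma}).
\end{equation}
On the first side of $\g_\tau$ the time is real and positive, so $\vp^s_t(\xi)$ is small if $\xi$ is. On the other two sides it is $O(e^{-\kappa\sigma})$. The symmetric statement holds for $\vp^u_{t-\tau}(\eta)$. So the solution never reaches the boundary of $B$, and it exists along $\g_\tau$. It extends holomorphically to a neighborhood of the path and to nearby initial values. Thus $G$ is holomorphic, and it is real for real arguments.

To obtain the expansion, let $z'=\chi(z)$ be normal coordinates of a large order $m$, on a smaller ball $B'$. By (\ref{eq:shape}), there is a real $s>0$, independent of $\tau$, such that $z'(t)\in B'$ on the subpath from $s$ to $\tau-s$. Moreover, $z'(\sigma/2)=O(e^{-\kappa\sigma})$. Apply Lemma~\ref{lm:estimate} in these coordinates, with $s_0=\sigma/2$ and with $\kappa/2$ in place of $\kappa$. We get
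$$z'(\tau-s)=F+O(e^{(\lambda^*+1-\kappa m/2)\sigma}),\qquad F=\Psi_m(\tau-2s,z'(s)).$$
The point $z'(s)=\chi\circ\vp_s(\xi,\vp^u_{-\tau}(\eta))$ has components in $\AAA$, hence so does $F$. By (\ref{eq:shape}), $F=\chi(0,\vp^u_{-s}(\eta))+O(e^{-\kappa\sigma})$. Consequently $\vp_s\circ\chi^{-1}(F)$ has components in $\AAA$. It differs from $G$ by $O(e^{(\lambda^*+1-\kappa m/2)\sigma})$, and $m$ is arbitrary.
\end{proof}

\subsection{Transition of curves}

\begin{theorem}\label{th:transition}
Let $z\in\KK^n$ tend to a point of $W^s$ close enough to $0$, with $z(\zeta)\notin W^s$ for large real $\zeta$. There is $\tau\in\TT$, tending to $+\infty$, such that $\vp_\tau(z)$ belongs to $\KK^n$ and tends to a point of $W^u\setminus\{0\}$. For large real $\zeta$, the trajectory of $z(\zeta)$ stays in $B$ during the time $[0,\tau(\zeta)]$.
\end{theorem}
\begin{proof}
Write $z=(\xi,y)$ in the normal coordinates. The components are still in $\KK$, with $y\to0$ and $y\ne0$. For $\tau\in\TT$, the germ $\eta=\vp^u_\tau(y)$ has components in $\KK$ by (\ref{eq:triangular}). We choose $\tau$ so that $\eta$ has a finite non-zero limit.

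Let $y_i$ be the first non-zero component of $y$, and start with $\tau=-\log|y_i|/\mu_i$. Then $(\eta_1,\dots,\eta_i)=(0,\dots,0,\pm1)$. Suppose that $(\eta_1,\dots,\eta_{k-1})$ has a finite non-zero limit. If $\eta_k$ has a finite limit, keep $\tau$. Otherwise $\theta=\log|\eta_k|/\mu_k$ tends to $+\infty$, and we replace $\tau$ by $\tau-\theta$. This replaces $\eta$ by $\vp^u_{-\theta}(\eta)$. By (\ref{eq:triangular}), the first $k-1$ components now tend to $0$. The $k$-th is $(\eta_k+O(\theta^{O(1)}))/|\eta_k|$, which tends to $\pm1$. After finitely many steps we have the required $\tau$.

Since $y\to0$, necessarily $\tau\to+\infty$. Subtracting a constant from $\tau$ makes the limit of $\eta$ small, and it stays non-zero. Then $\vp_\tau(z)=G(\tau,\xi,\eta)$, and Lemmas~\ref{lm:substitution} and~\ref{lm:G} finish the proof.
\end{proof}

\section{Rays and collars}\label{sec:collars}

We return to $(M,D,\LL)$. Let $\Sigma$ be one of the surfaces $\Sigma_{t_k}$, and let $\G\subset\Sigma$ be its boundary or one of the sets $\G_k^+$, $\G_{k+1}^-$.

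\subsection{Tame rays}

\begin{definition}
A {\em ray} to $\G$ is an analytic embedding $\rho:[\zeta_0,\infty)\to\Sigma\setminus\G$ which has a limit point in $\G$. It is {\em tame} if its components in an analytic chart at that point belong to $\KK$.
\end{definition}

Tameness does not depend on the chart, by Lemma~\ref{lm:K}(d). We identify a ray with its image, and we {\em shorten} it by increasing $\zeta_0$. A regular arc which is analytic also at its limit point is a tame ray, with parameter $e^{-\zeta}$. In particular, for a transversal saddle $p$, the arc $S_p$ gives two tame rays to $\partial\Sigma$. We call them the {\em ends} of $S_p$.

\begin{proposition}\label{pro:rays}
Tame rays have the following properties.
\begin{enumerate}[(a)]
\item Let $\rho$ be a tame ray to $\G_k^+$. If its limit lies in some $S^u_p$, assume that $p$ is a tangential or transversal saddle. After shortening, the pull-back $h_k^{-1}\circ\rho$ is a tame ray to $\G_k^-$.
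\item Let $p$ be a transversal saddle with $S_p\subset\Sigma$. After shortening, a tame ray to $\partial\Sigma$ is either disjoint from $S_p$ or one of its ends.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If the limit is not in a set $S^u_p$, its leaf crosses the slab. Then $h_k^{-1}$ extends analytically to it, and Lemma~\ref{lm:K}(d) applies. Otherwise, flow backwards for a fixed time to bring the limit close to $p$. By Remark~\ref{rk:real}, we may apply Theorem~\ref{th:transition} to the analytic extension of $-X$. We obtain a curve with components in $\KK$, on the same leaves, which tends to a point of $B_p^s\setminus\{p\}$. Near that point the projection along the leaves to $\Sigma_{t_{k-1}}$ is analytic, and we use Lemma~\ref{lm:K}(d) again.

(b) We may assume that the limit is an extremity of $S_p$. Let $g$ be a local analytic equation of $S_p$. Then $g\circ\rho\in\KK$ either vanishes identically or has no large real zeros.
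\end{proof}

\subsection{Collars and bands}

\begin{definition}
A {\em collar} of $\G$ is a compact neighborhood $N$ of $\G$ in $\Sigma$ such that each component of $N\setminus\G$ is homeomorphic to $\SSS^1\times(0,1]$, and $Fr(N)$ consists of the boundary circles of these components and is piecewise analytic. It is {\em adapted} to a family of rays if each ray meets $N$ in a terminal segment and meets $Fr(N)$ exactly at the first point of that segment.
\end{definition}

These conditions only involve $N\setminus\G$. So the correspondence (\ref{eq:top}) preserves small collars and the property of being adapted.

Let $I=S_p\subset\Sigma$ for a transversal saddle $p$. Let $N$ be a collar of $\partial\Sigma$ which is adapted to the ends of $I$ and meets $I$ only along them. A {\em band} for $N$ is a topological rectangle $T$ with piecewise analytic boundary, such that $T\cap N$ consists of two opposite sides, lying in $Fr(N)$, and $T\cap I=\overline{I\setminus N}$ is a midline joining those sides.

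\begin{lemma}\label{lm:collars}
Let $\RR$ be a finite family of disjoint rays.
\begin{enumerate}[(a)]
\item If they are rays to $\partial\Sigma$, there are arbitrarily small collars of $\partial\Sigma$ adapted to $\RR$ whose frontier is analytic and transversal to the rays where it crosses them.
\item Suppose that they are rays to $\partial\Sigma\cup I$, and let $\RR'$ consist of those with limit in $\partial\Sigma$. Let $N$ be a small enough collar of $\partial\Sigma$ adapted to $\RR'$ and to the ends of $I$. Then $N$ has arbitrarily thin bands $T$ such that $N\cup T$ is a collar of $\partial\Sigma\cup I$ adapted to $\RR$. The rays of $\RR'$ miss $T$ and the others miss $N$.
\item Suppose that they are rays to $\partial\Sigma$, that two of them are the ends of $I$, and that the others miss $I$. Let $N^*$ be a small collar as in (a), with $Fr(N^*)\cap I=\{b_1,b_2\}$. Form $\RR^+$ from $\RR$ by replacing the ends of $I$ with four short arcs of $Fr(N^*)$, one on each side of each $b_i$. Let $N^+$ be a small enough collar of $\partial\Sigma\cup I$ adapted to $\RR^+$. Then $N=N^+\cap N^*$ is a collar of $\partial\Sigma$ adapted to $\RR$, and $T=N^+\setminus int(N^*)$ is a band for $N$. The only rays of $\RR$ which meet $T$ are the ends of $I$.
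\end{enumerate}
\end{lemma}
\begin{proof}
Since each ray has a limit point, the curves involved form a finite graph in $\Sigma$. By the Schoenflies Theorem it is a subcomplex of a triangulation \cite{Moi}, so subgraphs have thin polygonal regular neighborhoods. Their frontiers can be made piecewise analytic. Indeed, use a short transversal analytic arc at each crossing with a ray, and approximate the remaining pieces by simple piecewise analytic arcs in the complement of the graph. This proves (a).

(b) Take $N$ disjoint from the closures of the rays outside $\RR'$. The compact arc $\overline{I\setminus N}$ misses the closures of the rays of $\RR'$. The preceding construction gives a thin band along it, disjoint from $\RR'$, which meets each of the other rays in a terminal segment.

Cut $N\cup T$ along $I$. The two ends of $I$ cut the annuli of $N$ which contain them into a total of two rectangles, and $T$ splits into two rectangles. These four are glued along boundary arcs into one or two closed strips. Each strip has a boundary circle coming from $\partial\Sigma\cup I$ and another in the frontier, so it is an annulus. Hence $N\cup T$ is a collar, and it is adapted to $\RR$.

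(c) Take $N^+$ so small that it meets $Fr(N^*)$ only in the closures of the four arcs, and meets the other rays of $\RR^+$ only inside $int(N^*)$. Cut along $I$, it becomes a union of annuli. The four arcs divide those adjacent to $I$ into four rectangles. Two of them lie along the two sides of the subarc $[b_1,b_2]$ of $I$. They are outside $int(N^*)$ and together form the band $T$. The other two lie in $N^*$. Glued back along the ends of $I$, they form closed strips, which are annuli as in (b). So $N$ is a collar. The ends of $I$ meet it in the segments from $b_1,b_2$ to $\partial\Sigma$, and the other rays meet it as they meet $N^+$.
\end{proof}

\section{Chains of collars. Proof of the main theorem}\label{sec:chains}

\subsection{Obtaining chains}
Fix $V$ and $\eps$ as in Section~\ref{sec:foliations}. For $p\in H$, fix an open neighborhood $\OO_p$ of $S_p\setminus D$, small enough for $f$ to be analytic on it. Let $N$ be a collar of the boundary of the level surface containing $S_p$. A {\em door at $p$} for $N$ is a disc $T_p\subset\OO_p$ in that surface, with piecewise analytic boundary, of the following form:
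\begin{itemize}
\item if $d(p)=1$, a neighborhood of the point $S_p$ disjoint from $N$;
\item if $d(p)=2$, a band for $N$;
\item if $d(p)=3$, the disc $\overline{S_p\setminus N}$.
\end{itemize}
Put $L_p=T_p\cap N$. In the three cases it is empty, a pair of arcs, or $\partial T_p$.

\begin{definition}
A {\em chain of height $k$} consists of collars $N_i$ of $D_{t_i}$, for $0\le i\le k$, and collars $N_i^\pm$ of $\G_i^\pm$ related by (\ref{eq:top}), for $1\le i\le k$, with $[N_i^-]\subset V$. We require $N_i^-=N_{i-1}$ and $N_i^+=N_i$, with two exceptions:
\begin{itemize}
\item if the $i$-th slab contains an entrance point $p$, then $N_i^-=N_{i-1}\cup T_p$, where $T_p$ is a door for $N_{i-1}$;
\item if it contains an exit point $p$, then $N_i^+=N_i\cup T_p$, where $T_p$ is a door for $N_i$.
\end{itemize}
\end{definition}

\begin{proposition}\label{pro:chain}
Let $\RR$ be a finite family of disjoint tame rays to $D_{t_k}$. There are chains of height $k$ in which $N_k$ is adapted to $\RR$ and each $N_i$ lies in any prescribed neighborhood of $D_{t_i}$.
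\end{proposition}
\begin{proof}
For $k=0$, take $N_0=D_{t_0}=\emptyset$. Let $k>0$. We may shorten the rays, since $N_k$ can be required to miss the discarded parts. In each case below we specify a family of disjoint rays to $D_{t_{k-1}}$, which are tame by Proposition~\ref{pro:rays}(a). We apply the induction hypothesis to it, with $N_{k-1}$ small enough. Lemma~\ref{lm:slab} then gives the required inclusions in $V$, in $\OO_p$ and in the neighborhood of $D_{t_k}$. Let $p$ denote the singular point of the $k$-th slab, if there is one.

\smallskip
{\em Case 1: the slab contains no point of $H$.} Pull back $\RR$, and put $N_k^-=N_{k-1}$ and $N_k=N_k^+$.

\smallskip
{\em Case 2: $p$ is an entrance point with $d(p)=2$.} The pull-backs of $\RR$ are rays to $D_{t_{k-1}}\cup S_p$. Use those with limit in $D$, together with the two ends of $S_p$. Add to $N_{k-1}$ a thin band $T_p$ given by Lemma~\ref{lm:collars}(b), and put $N_k=N_k^+$.

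\smallskip
{\em Case 3: $p$ is an exit point with $d(p)=2$.} By Proposition~\ref{pro:rays}(b), we may enlarge $\RR$ so that it contains the ends of $S_p$, while its other rays miss $S_p$. Choose a small $N^*$ and form $\RR^+$ as in Lemma~\ref{lm:collars}(c). The four new arcs are analytic, hence tame. Pull back $\RR^+$ and put $N_k^-=N_{k-1}$. The lemma splits $N_k^+$ into $N_k$ and $T_p$.

\smallskip
{\em Case 4: $p$ is an entrance point with $d(p)=3$, or an exit point with $d(p)=1$.} No ray has its limit in $S_p^u$. Pull back $\RR$. At an entrance point, add $T_p=\overline{S_p\setminus N_{k-1}}$ to $N_{k-1}$. At an exit point, let $T_p$ be the component of $N_k^+$ containing $S_p$, and let $N_k$ be the rest.

\smallskip
{\em Case 5: $p$ is an entrance point with $d(p)=1$, or an exit point with $d(p)=3$.} Now $C=S^u_p\cap D$ is one of the circles of $D_{t_k}$. Lemma~\ref{lm:collars}(a) gives a thin annulus $N_C$ along $C$, adapted to the rays with limit in $C$. Pull back only the other rays. At an entrance point, add the disc $T_p=S_p\cup h_k^{-1}(N_C\setminus C)$ to $N_{k-1}$. At an exit point, put $T_p=\overline{S_p\setminus N_C}$ and $N_k=(N_k^+\setminus S_p)\cup N_C$.
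\end{proof}

\subsection{The fitting domain}
We first prove a more precise statement, for the small realizations $B_p$.

\begin{theorem}\label{th:main2}
There are a compact semianalytic neighborhood $U\subset V$ of $D$ and doors $T_p\subset\OO_p$, with $L_p$ as close to $S_p\cap D$ as we wish, such that:
\begin{enumerate}[(i)]
\item $Fr(U)$ is a topological, piecewise analytic surface and $Fr(U)^\pitchfork$ is the disjoint union of the $T_p$, $p\in H$.
\item $B_p\subset U$ and $B_p\cap Fr(U)=S_p\cap T_p$. This set is an interior point of $T_p$, a midline of $T_p$, or all of $T_p$, according as $d(p)=1$, $2$ or $3$.
\item At an entrance point, the interior points of $T_p$ have type e-i and those of $\partial T_p\setminus L_p$ have type e-t. The points of $L_p$ have type t-i, except for its four extremities when $d(p)=2$, which have type t-t. At an exit point the types are reversed.
\item Let $p\ne q$ be transversal saddles. The leaves in $U\setminus D$ with limit points $p$ and $q$ fill at most two analytic surfaces, each of which contains such leaves inside every neighborhood of $D$. If there is no such leaf, then $\Sat_U(B_p\cup L_p)$ and $\Sat_U(B_q\cup L_q)$ are disjoint outside $D$.
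\end{enumerate}
\end{theorem}
\begin{proof}
Take a chain of height $r$, starting from the empty family of rays, and put $U=\bigcup_k[N_k^-]$. It is a compact neighborhood of $D$ in $V$. Near a point of $Fr(U)$ outside the doors, $U$ is the saturation of a collar. There it is semianalytic, and its frontier is a saturated, piecewise analytic surface. Near an entrance door, there are analytic flow-box coordinates in which
\begin{equation}\label{eq:step}
U=\big(N\times(-\delta,0]\big)\cup\big((N\cup T_p)\times[0,\delta)\big).
\end{equation}
The frontier is then the union of $Fr(N)\times(-\delta,0]$, $T_p\times\{0\}$ and $Fr(N\cup T_p)\times[0,\delta)$. These pieces are glued in pairs along their boundary arcs, and at an extremity of $L_p$ the three are glued cyclically. So the frontier is a topological surface. Formula (\ref{eq:step}) gives (iii), and exit doors are symmetric. This also proves (i). Item (ii) holds because $[N_k^-]$ is a neighborhood of $Z_k$ in its slab.

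For (iv) we follow the rays down through the induction. Say that the two ends introduced in Case 2 and the four arcs introduced in Case 3 are {\em born} at $p$. Each of these rays is pulled back through successive slabs until one of the following happens.
\begin{enumerate}[(A)]
\item It is an end of $S_q$, in Case 3. Its negative $U$-leaves converge to $q$.
\item It lies in the disc $S_q$ of an exit point, in Case 5. Its negative $U$-leaves converge to $q$.
\item Its pull-back has its limit in $S_q\setminus D$ for an entrance point $q$, in Case 2 or 5. Its negative $U$-leaves stop in $T_q\setminus L_q$.
\end{enumerate}
Until then, its terminal segments in the successive collars correspond by holonomy, and they meet no other door, by Lemma~\ref{lm:collars}. In particular, these leaves meet $B_q\cup L_q$, for a transversal saddle $q$ below $p$, only in situation (A).

We take two precautions in the construction. In Case 3, call a point of $S_p\setminus D$ exceptional if it is the limit of a ray whose iterated pull-back is an end of $S_q$ for a lower exit point $q$. Holonomy is injective, so each end accounts for at most one exceptional point. We take $N^*$ disjoint from this finite set. Then (A) never happens for rays born at exit points.

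In Case 2, the band is chosen after the lower part of the chain. Let $b\in S_p\cap Fr(N_{k-1})$. The negative leaf at $b$ runs in the frontier, along the first points of the terminal segments. It meets no lower door before it arrives at $\partial T_q$, with $q$ as in (A), (B) or (C). Doors are compact. So if the arc of $L_p$ through $b$ is short enough, all its negative leaves first meet a lower door at nearby points of $\partial T_q$. In (B) they converge to $q$, and in (C) they stop in $T_q\setminus L_q$. In (A) they arrive at $L_q$, and then either converge to $q$ or follow rays born at $q$. By the first precaution, they meet no further set $B_{q'}\cup L_{q'}$ with $q'$ a transversal saddle.

Now let $f(q)<f(p)$, and suppose that a $U$-leaf outside $D$ meets both $B_p\cup L_p$ and $B_q\cup L_q$. By the above, $p$ is an entrance point and an end of $S_p$ is in situation (A) at $q$. The leaves from $q$ to $p$ in $U\setminus D$ are exactly those through the terminal segments of the ends with this property, so they fill one or two analytic surfaces. All pull-backs of such an end have their limit in $D$. Hence its leaves converge to a chain of leaves in $D$. This proves (iv).
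\end{proof}

\begin{remark}
Under (4) and (5), no leaf close to $D$ joins two transversal saddles \cite[Section 3]{AS}. So (iv) recovers the disjointness assertion in the last theorem of \cite{AS}. That theorem lists the type e-i on $\partial T_p$ when $d(p)=3$. The type has to be t-i, since these points are limits of points of $Fr(U)^\smallsmile$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We slide the doors along the leaves to adapt them to the given realizations. Let $V_p'\subset V\cap V_p\cap V_0$ be an open neighborhood of $W(p)\cap D$ in the domain of an analytic generator, whose flow we now denote by $\vp_t$. We apply Theorem~\ref{th:main2} to $V\cap V_0$, with $B_p\subset W(p)\cap V_p'$ and $\OO_p\subset V_p'$. We treat an entrance point $p$; for an exit point, reverse time.

Say that $\theta>0$ is admissible for $a$ if $\vp_{-t}(a)\in V_p'$ for $0\le t\le\theta$ and $\vp_{-\theta}(a)\notin W(p)$. This is an open condition. The admissible values form an interval, since $W(p)$ is positively invariant, and this interval is non-empty for $a\in S_p\cap D$. A partition of unity gives a continuous admissible function near $S_p\cap D$, and we take $L_p$ inside its domain. Cutting it off and approximating by a polynomial, we get a positive analytic function $\theta$ near $T_p$, admissible on $L_p$, such that all segments
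$$\{\vp_{-t}(a):0\le t\le\theta(a)\},\qquad a\in T_p,$$
lie in $V_p'$.

Add these segments to $U$, for every $p$. The $V_p$ are disjoint, so the segments meet no other door. The only effect is to move the step in (\ref{eq:step}) to the graph of $-\theta$, which is an analytic transversal surface. Keep the names $U,T_p,L_p$ for the new sets. Items (i) and (iii) of Theorem~\ref{th:main2} still hold, and now $L_p\cap W(p)=\emptyset$.

Suppose that $a\in Fr(U)\cap W(p)$ is not in $T_p$. Its positive leaf stays in $W(p)$ and tends to $p\in int(U)$. So it runs in $Fr(U)$ until it meets a door. That door is $T_p$, because $W(p)\cap V\subset V_p$. By (iii), the point of arrival is in $L_p$, a contradiction.
\end{proof}

\begin{example}
Blow up the origin for the vector field
$$(x^2-y^2)\,\partial_x+2xy\,\partial_y+(z^2-xz)\,\partial_z.$$
The singular points on the sphere are the directions $\pm(1,0,0)$, $\pm(1,0,2)$ and $\pm(0,0,1)$. Their eigenvalues are $\pm(1,1,-2)$, $\pm(1,1,2)$ and $\pm(1,-1,-1)$, the radial one being listed first. They all lie on the invariant circle $y=0$, so there is no closed leaf. The points $\pm(1,0,0)$ are transversal saddles and the others are nodes on $D$. The separatrices entering $(1,0,0)$ come from nodes and those leaving $(-1,0,0)$ go to nodes, so there is no polycycle. Thus (1)-(3) hold, while (4) fails along the equator. In the plane $z=0$ the field is $\dot w=w^2$, with $w=x+iy$. The two half-planes are filled by leaves joining the two saddles. So the bound in Theorem~\ref{th:main2}(iv) is attained.
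\end{example}

\section{Relaxing the first three conditions}\label{sec:general}

\subsection{Arbitrary singularities in any dimension}

\begin{proof}[Proof of Theorem~\ref{th:general}]
(a) Let $V$ be a small compact neighborhood of $D$. For $a\notin D$ close to $D$, both half-leaves at $a$ reach $\OO$ before reaching $Fr(V)$. Otherwise there would be segments of leaves in $V\setminus\OO$ from points $a_n\to D$ to points $b_n\in Fr(V)$. Their transit times tend to infinity because $D$ is invariant. A limit of the $b_n$ would then have a half-leaf in $V\setminus(D\cup\OO)$, contrary to the hypothesis. Let $K\subset int(V)$ be a compact neighborhood of $D$ on which this property holds.

By a {\em box} we mean a set $\{|w-w_0|^2\le\rho\}\times[s_1,s_2]$ in a flow-box chart $(w,s)$, where the first integrals $w$ are analytic and $s$ is analytic near the two {\em lids} $s=s_1$ and $s=s_2$. Each point of $Fr(K)$ is interior to an embedded arc of leaf in $int(V)$ with extremities in $\OO$. So $Fr(K)$ is covered by the interiors of finitely many boxes in $int(V)\setminus D$ with lids in $\OO$.

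We can make the lids pairwise disjoint, treating the boxes one at a time. On each leaf of a box, choose points just beyond its two lids and off the lids already fixed. A thin box around that segment has its lids off them too. Finitely many such boxes cover the given one, and their lids can be placed at distinct values of $s$.

Next, increase the numbers $\rho$ slightly. By Sard's Theorem we may assume that the equations of the lateral walls through any point have independent differentials. They are first integrals, so they are also independent of the equation of a lid.

Let $U$ be the union of $K$ and the boxes. Since $K\subset int(U)$, near a point of $Fr(U)$ there are analytic coordinates in which
$$U=\{u_1\ge0\}\cup\dots\cup\{u_k\ge0\}\cup C.$$
Here $C$ is empty, $\{s\ge0\}$ or $\{s\ge0,u_0\ge0\}$, the $u_i$ are first integrals, and $s=0$ is a lid. So $U$ is semianalytic. Its frontier is a Lipschitz graph in the direction in which all these coordinates increase at unit speed. If $C$ is empty, the frontier is saturated. Otherwise its transversal part is $\{s=0,\ u_1\le0,\dots,u_k\le0\}$, with the additional inequality $u_0\ge0$ in the last case. This is a manifold with corners in a lid.

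(b) Take $U$ in the basis, not containing the first point of the half-leaf. The half-leaf eventually enters $int(U)$. It therefore meets $Fr(U)$ in a non-empty proper closed subset. This subset is also open in the half-leaf, since it lies in $Fr(U)^\smallsmile$. This is impossible.
\end{proof}

\begin{corollary}
In any dimension, the conclusion of Theorem~\ref{th:general}(a) holds if $\OO$ meets every minimal set of the flow on $D$. Under (1)-(3), it also holds if $\OO$ contains the sets $W(p)\setminus D$, $p\in H$.
\end{corollary}
\begin{proof}
In the first case every half-leaf in $D$ meets $\OO$, because its limit set contains a minimal set. By continuity, so does every half-leaf starting near $D$. In the second case we use Lemma~\ref{lm:lyapunov}, whose proof is valid in any dimension. A half-leaf in $V_0\setminus D$ converges to a singular point $p$. Then $p\in H$ and the half-leaf meets $W(p)\setminus D$.
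\end{proof}

For an arbitrary isolated singularity in $\R^3$, the divisor is a sphere and its minimal sets are singular points and closed leaves. So the transversal frontier can always be confined to any neighborhood of these and of the non-invariant components.

\subsection{Closed leaves and dicritical components}

\begin{example}\label{ex:cycle}
Blow up the origin for $(-x-y)\,\partial_x+(x-y)\,\partial_y+z\,\partial_z$. The only singular points are the two poles, which are hyperbolic, and the equator is a closed leaf. The leaves in the plane $z=0$ tend to the equator. By Theorem~\ref{th:general}(b), doors near the $z$-axis cannot suffice. So Theorem~\ref{th:main} is false without (3), even under (4) and (5).
\end{example}

\begin{proposition}\label{pro:cycles}
Let $D$ be a sphere, assume (2), and suppose that there are no polycycles in $D$. Allow finitely many closed leaves in $D$, each hyperbolic and contained in only one component. Allow also pairwise disjoint components of $D$ everywhere transversal to $\LL$, the other components being invariant. Then items (i)-(iii) of Theorem~\ref{th:main2} hold with one additional door arbitrarily near each closed leaf or transversal component $K$. This door is an annulus in the first case and is homeomorphic to $K$ in the second.
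\end{proposition}
\begin{proof}
Multiply the generator by a smooth function vanishing to first order on the transversal components, positive elsewhere, and equal to $1$ near $\Sing(\LL)$. Each $K$ is then an attractor or a repeller of the flow on $D$. By the Poincar\'e-Bendixson Theorem, the sets $K$ and the singular points of $\LL$ form a Morse decomposition of $D$.

Near $K$ there is a smooth function $q_K$, vanishing on $K$, with $Xq_K>0$ off $K$. For a closed leaf, take a quadratic form in normal Floquet coordinates. For a component, take plus or minus the square of the time to $K$ for the original generator. Lemmas~\ref{lm:lyapunov} and~\ref{lm:slab} hold with the same proofs, and we define $S_K^s,S_K^u$ as before.

If $K$ is an attractor or a repeller in $M$, one of these two sets is empty. The other is a component of the level surface, namely an annulus or a copy of $K$. We then proceed as for $d(p)=3$ in Cases 4 and 5 of Proposition~\ref{pro:chain}. Otherwise $K$ is a closed leaf of saddle type. One of the two sets is a circle outside $D$ and the other is a pair of boundary circles. We proceed as for $d(p)=1$, and the door is an annulus around the first circle. In these cases no ray with limit in $S_K^u$ is passed to a lower level, so Proposition~\ref{pro:rays} is still sufficient.

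The new doors are compact and disjoint from $D$. Approximating $f$ near them by an analytic function in the $C^1$ topology, we slide them along the leaves into analytic transversal surfaces.
\end{proof}

\end{document}
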